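\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Oe}{\tilde\Omega^\eps}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
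\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\supp}{supp}

\title{Derivation of a nonlinear poroelastic flexural shell model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We consider the quasi-static Biot equations at finite strain in a thin shell, at the Terzaghi time of the thickness, under loads which produce displacements and rotations of order one. We prove that the three-dimensional problem has global solutions in which the skeleton locally minimizes the energy. As the relative thickness tends to zero, their fluid content, pressure and strain converge strongly, along subsequences, to a solution of a nonlinear shell model. In this model the middle surface is an isometric immersion, and its change of curvature is coupled with a pressure equation which is parabolic only across the thickness. The middle surface is arbitrary, the data may be large, and snap-through is allowed. The model of Mikeli\'c and Tamba\v ca is the formal linearization of ours.

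The limit problem is nonconvex and has no tangential compactness. The main new point is a G\aa rding inequality at the scale of the thickness, which shows that the evolution cannot create oscillations. The three-dimensional material carries a hyperstress. It leaves no trace in the limit, and it can be omitted when the coupling is weak.

\bigskip
{\bf AMS classcode} MSC 74K25, \quad MSC 74F10, \quad MSC 74B20, \quad MSC 35B25, \quad MSC 76S05.
\end{abstract}

\section{Introduction}

A thin shell which can bend without stretching responds to small strains with large rotations. Its linear theory therefore has a narrow range of validity. For elastic shells, the linear flexural model was justified by Ciarlet, Lods and Miara \cite{CLM}. The nonlinear one, posed on isometric immersions of the middle surface, was obtained by Friesecke, James, Mora and M\"uller \cite{FJMM} from the rigidity estimate of \cite{FJM}.

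Many thin bodies are porous and saturated, and it is often the fluid that bends them. Wet paper curls \cite{RM}, gel sheets roll up \cite{LTD}, and the leaf of the Venus flytrap snaps \cite{FSDM}. Rigorous theories of poroelastic plates and shells start with Marciniak-Czochra and Mikeli\'c \cite{MCM}. Mikeli\'c and Tamba\v ca derived the flexural shell in \cite{MT} and the elliptic membrane shell in \cite{MT2}. Plates were obtained from the pore scale in \cite{BHVZ}, and gel plates in \cite{PT}. All these results are linear, and so they do not describe the motions just mentioned.

On the nonlinear side, a large-strain poroelastic plate theory was proposed on formal grounds in \cite{LTD}. Bending theories with a prescribed swelling, which are static, were justified in \cite{Sch,ALL}. Finite-strain poro-visco-elasticity in a fixed body was solved in \cite{vOL} and linearized in \cite{vO}. The closest evolutionary dimension reductions are those of Friedrich and Kru\v z\'ik \cite{FK} and of Badal, Friedrich and Machill \cite{BFM}, for viscoelastic and thermoviscoelastic plates. Like \cite{vOL,vO}, they use second-grade materials. They concern the von K\'arm\'an regime, where the rotations tend to zero.

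Our goal is to derive the {\bf poroelastic shell with finite rotations} from the three-dimensional finite-strain equations \cite{Biot,Coussy}. We fix the material, keep the time scale and the orders of magnitude of \cite{MT}, and let the span of the shell grow relative to its thickness. We prove global existence for the three-dimensional problem (Theorem \ref{thm:exist}) and convergence to the shell model (Theorem \ref{thm:main}). There is no restriction on the size of the data, the length of the time interval or the values of Biot's constants. To our knowledge this is the first rigorous derivation of a poroelastic plate or shell theory with finite rotations.

The argument of \cite{MT} identifies weak limits by linearity and then uses uniqueness. Neither is available here, and two difficulties appear.

First, tangential diffusion vanishes in the limit, so the a priori estimates allow the fluid content to oscillate along the shell. Such oscillations would change the nonconvex bending problem. We prove that their size satisfies a Gronwall inequality. Propagation of compactness is a familiar idea for ordinary differential equations in Banach spaces \cite{Amb} and for compressible fluids \cite{Lions}. In our problem, however, the feedback of the skeleton on the fluid is of the same order as the diffusion. The estimate closes only if its constant is smaller than one. Proposition \ref{prop:garding} establishes this, and it is the heart of the paper.

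Second, the deformation has no regularity in time. The shell may snap, and the approximations might oscillate between different equilibria. We show that such oscillations do not affect the pressure. For this we combine a chain rule for marginal functionals, in the spirit of \cite{RS,MRS}, with the comparison of dissipations from \cite{SS} and time-dependent subsequences as in \cite{DFT}.

The result has the following limitations. We treat locally minimizing states, not arbitrary equilibria. The permeability is constant in the reference configuration, and Biot's modulus is finite. The net intake of fluid is zero for a clamped shell, as in \cite{MT}, and uniform for a free one. Finally, we can remove the hyperstress only for weak coupling (Theorem \ref{thm:simple}); we leave open the case of strong coupling without hyperstress.

\section{Geometry of Shells and Setting of the Problem}

Let $\omega\subset\R^2$ be a bounded connected Lipschitz domain and let $X\in C^3(\overline\omega;\R^3)$ be an injective immersion. Indices $k,l$ take the values $1,2$ and are summed when repeated. We write $a_k=\partial_kX$, $\sqrt a=|a_1\times a_2|$ and $a_3=a_1\times a_2/\sqrt a$. The dual basis of the tangent plane is $a^1,a^2$, and $P=\Id-a_3\otimes a_3$. The clamped part $\Gamma_0\subset\partial\omega$ is either empty or a finite union of closed arcs of positive length.

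The admissible middle surfaces form the set
\[
\cY=\{y\in H^2(\omega;\R^3):\ \partial_ky\cdot\partial_ly=a_k\cdot a_l,\quad y=X\text{ and }\nabla y=\nabla X\text{ on }\Gamma_0\}.
\]
If $\Gamma_0=\emptyset$ we add the normalization $\int_\omega y\sqrt a\,dx=0$. For $y\in\cY$ with unit normal $n$, the change of curvature is
\[
\rho(y)=(n\cdot\partial_{kl}y-a_3\cdot\partial_{kl}X)\,a^k\otimes a^l .
\]

We take the thickness as the unit of length and its Terzaghi time as the unit of time. With $I=(-1/2,1/2)$, $\Omega=\omega\times I$ and $\eps>0$ small, the shell is
\[
\Oe=r_\eps(\Omega),\qquad r_\eps(x,z)=\eps^{-1}X(x)+z\,a_3(x).
\]
It is clamped on $\tilde\Gamma_0=r_\eps(\Gamma_0\times\overline I)$. The unknowns are the deformation $\varphi$ and the increment $\tilde c$ of fluid content per unit reference volume. The free energy density is
\begin{equation}\label{free}
W(\nabla\varphi)+\frac M2\big(\tilde c-\alpha(\det\nabla\varphi-1)\big)^2+\kappa|\nabla^2\varphi|^q .
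\end{equation}
Here $M>0$ is Biot's modulus, $\alpha>0$ is the effective stress coefficient, $\kappa\ge0$ and $q>3$.

\begin{assumption}\label{ass:W}
The function $W:\R^{3\times3}\to[0,\infty]$ is lower semicontinuous, and $W(F)=\infty$ if $\det F\le0$. It satisfies $W(RF)=W(F)$ for $R\in SO(3)$, vanishes at $\Id$, and is $C^2$ near $\Id$ with
\[
D^2W(\Id)[G,G]=Q(G):=2\mu|\sym G|^2+\lambda(\tr G)^2 .
\]
There are $c_W,K>0$ such that $W(F)\ge c_W\dist^2(F,SO(3))$ and $W(F)\ge\frac K2(\det F-1)^2$.
\end{assumption}

It follows that $\mu>0$ and $\lambda+\frac23\mu\ge K$. An example is the neo-Hookean energy $\frac\mu2(|F|^2-3)-\mu\log\det F+\frac\lambda2(\det F-1)^2$, with $K=\lambda>0$. Formally, the equations in $(0,T)\times\Oe$ are
\begin{gather}
\tilde p=M\big(\tilde c-\alpha(\det\nabla\varphi-1)\big),\qquad \partial_t\tilde c=\Delta\tilde p,\label{biot1}\\
-\dv\Big(DW(\nabla\varphi)-\alpha\tilde p\cof\nabla\varphi-\kappa q\dv(|\nabla^2\varphi|^{q-2}\nabla^2\varphi)\Big)=f^\eps .\label{biot2}
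\end{gather}
The body force $f^\eps$ is of order $\eps^3$. The inflow is $\eps V_\pm(t,x)$ on the faces $z=\pm1/2$ and zero on the lateral boundary. Outside $\tilde\Gamma_0$ the boundary is free of traction.

\medskip
\fbox{Effective equations:}
\medskip

The effective constants are
\[
\lambda_0=\frac{2\mu\lambda}{\lambda+2\mu},\qquad \alpha_0=\frac{2\mu\alpha}{\lambda+2\mu},\qquad \beta_0=\frac1M+\frac{\alpha^2}{\lambda+2\mu}.
\]
The unknowns are $y(t)\in\cY$, a surface dilation $\vartheta(t,x)$ and a pressure $p(t,x,z)$. With the tangential strain $\gamma=\vartheta P-z\rho(y)$, they satisfy
\begin{gather}
\partial_t(\beta_0p+\alpha_0\tr\gamma)-\partial_z^2p=0,\qquad \pm\partial_zp=V_\pm\ \text{ at }z=\pm\tfrac12,\label{eff1}\\
2(\mu+\lambda_0)\vartheta=\alpha_0\int_Ip\,dz,\qquad
\int_\omega \mathbf m:\delta\rho\,\sqrt a\,dx=\int_\Omega f\cdot\delta y\,\sqrt a\,dx\,dz\label{eff2}
\end{gather}
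for all variations $\delta y$ of $y$ within $\cY$. The bending moment is
\[
\mathbf m=\frac1{12}\big(2\mu\rho(y)+\lambda_0(\tr\rho(y))P\big)+\alpha_0\Big(\int_Izp\,dz\Big)P .
\]
For $V_+=-V_-$, formal linearization at $y=X$ gives the model of \cite{MT}. The precise meaning of (\ref{biot1})--(\ref{eff2}) is given in Definition \ref{def:sol}.

Section \ref{sec:main} contains the scaled problem and the main results. Section \ref{sec:apriori} gives the a priori estimates, and Section \ref{sec:limit} the passage to the limit. The Appendix contains a splitting lemma and an explicit solution.

\section{Problem setting in curvilinear coordinates and the main results}\label{sec:main}

\subsection{The scaled problem and the shell problem}

Let $dm=\sqrt a\,dx\,dz$ and $H=L^2(\Omega,dm)$. The norm $\|\cdot\|$ and the product $\ip\cdot\cdot$ of $H$ are also used for vector and matrix fields. The volume element of $\Oe$ is $\eps^{-2}j_\eps\,dm$, where $j_\eps=1+O(\eps)$ in $C^1(\overline\Omega)$. A tilde always denotes the lift
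\[
\tilde\zeta\circ r_\eps=\eps\,j_\eps^{-1/2}\zeta ,
\]
which is an isometry of $H$ onto $L^2(\Oe)$. This defines the scaled content $c$ and the scaled pressure $p$. It also defines the scaled dilatation $e$ and the scaled strain $E$ through
\[
\tilde e=\alpha(\det\nabla\varphi-1),\qquad \tilde E=(\nabla\varphi^T\nabla\varphi)^{1/2}-\Id .
\]
Note that $|\tilde E|=\dist(\nabla\varphi,SO(3))$. We put $u=\eps\,\varphi\circ r_\eps$, $F=\nabla\varphi\circ r_\eps$ and $f^\eps\circ r_\eps=\eps^3j_\eps^{-1}f$. Then
\begin{equation}\label{Fu}
\partial_ku=F(a_k+\eps z\partial_ka_3),\qquad \partial_zu=\eps Fa_3 .
\end{equation}

For $\eps>0$, the set $\cA_\eps$ of \emph{states} consists of the pairs $s=(u,e)$ generated by maps $\varphi\in H^1(\Oe;\R^3)$ with $\varphi=\mathrm{id}$ on $\tilde\Gamma_0$ and
\[
\cW_\eps(s)=\int_{\Oe}W(\nabla\varphi)+\kappa|\nabla^2\varphi|^q<\infty .
\]
If $\Gamma_0=\emptyset$ we require $\int u\,dm=0$. We set $M_\eps=M$ and $\cV_\eps=H^1(\Omega)$. For $\zeta\in\cV_\eps$, we let $D_\eps\zeta$ be the field whose lift is $\nabla\tilde\zeta$.

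For $\eps=0$, the set $\cA_0$ consists of the pairs $s=(y,\alpha_0\tr\gamma)$, where $y\in\cY$, $\gamma=\vartheta P-z\rho(y)$ and $\vartheta\in L^2(\omega)$. We set
\[
\cW_0(s)=\frac12\int_\Omega Q_2(\gamma)\,dm,\qquad Q_2(\gamma)=2\mu|\gamma|^2+\lambda_0(\tr\gamma)^2,
\]
and $M_0=1/\beta_0$, $\cV_0=L^2(\omega;H^1(I))$, $D_0\zeta=\partial_z\zeta\,a_3$, $j_0=1$.

For every $\eps\ge0$ the energy, the pressure and the flux functional now have the same form:
\begin{gather*}
\cE_\eps(t,s,c)=\cW_\eps(s)+\frac{M_\eps}2\|c-e\|^2-\ip{f(t)}u,\qquad p=M_\eps(c-e),\\
\ell_\eps(t;\zeta)=\sum_\pm\int_\omega V_\pm(t)\,(j_\eps^{1/2}\zeta)(\cdot,\pm\tfrac12)\sqrt a\,dx .
\end{gather*}

Fix a radius $\delta\in(0,\infty]$, independent of $\eps$. A state $s=(u,e)$ is \emph{$\eta$-stable} for $(t,c)$ if
\[
\cE_\eps(t,s,c)\le\cE_\eps(t,s',c)+\eta\quad\text{for all }s'=(u',e')\in\cA_\eps\text{ with }\|u'-u\|<\delta .
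\]
It is \emph{stable} if this holds with $\eta=0$. The content is held fixed in this comparison because the fluid cannot move instantaneously.

\begin{definition}\label{def:sol}
Let $\eps\ge0$. A \emph{solution} of the $\eps$-problem with initial content $c^0$ and initial energy $\cF^0$ is a pair $(s,c)$ with the following properties. The map $s=(u,e):(0,T)\to\cA_\eps$ is measurable and $\cW_\eps(s)\in L^\infty(0,T)$. We have $c\in L^\infty(0,T;H)\cap H^1(0,T;\cV_\eps')$, $c(0)=c^0$ and $p\in L^2(0,T;\cV_\eps)$. Moreover:
\begin{itemize}
\item[(S)] $s(t)$ is stable for $(t,c(t))$ for a.e.\ $t$;
\item[(D)] $\ip{\dot c}\zeta+\ip{D_\eps p}{D_\eps\zeta}=\ell_\eps(t;\zeta)$ for all $\zeta\in\cV_\eps$ and a.e.\ $t$;
\item[(E)] the function
\[
\cE_\eps(t,s(t),c(t))+\int_0^t\Big(\|D_\eps p\|^2-\ell_\eps(p)+\ip{\dot f}u\Big)dt'
\]
coincides a.e.\ with a nonincreasing function $\cN\le\cF^0$.
\end{itemize}
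If in (S) the state is only $\eta(t)$-stable, we speak of a \emph{solution with tolerance} $\eta$.
\end{definition}

Equations (\ref{biot2}) and (\ref{eff2}) are the formal Euler--Lagrange equations of (S). For $\delta=\infty$ the skeleton is a global minimizer. For $\delta<\infty$ it may follow a metastable branch and then snap, and (E) says that a snap cannot raise the energy.

\begin{assumption}\label{ass:data}
We have $f\in W^{1,\infty}(0,T;L^2(\Omega;\R^3))$, $V_\pm\in L^\infty(0,T;L^2(\omega))$ and $c^0\in H$. If $\Gamma_0=\emptyset$, then $\int f\,dm=0$.
\end{assumption}

Write $\bar c=\int_Ic\,dz$. We call $c\in H$ \emph{balanced} if $\bar c=0$ in the case $\Gamma_0\ne\emptyset$, and if $\bar c$ is constant in the case $\Gamma_0=\emptyset$. We call the data balanced if $c^0+\int_0^t(V_++V_-)\,dt'$ is balanced for every $t$. This covers any flow through the shell with $V_+=-V_-$ and $c^0=0$, which is the setting of \cite{MT}. It also covers uniform one-sided wetting of a free shell. Assumptions \ref{ass:W} and \ref{ass:data} are in force from now on.

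\subsection{Existence for the $\eps$-problem}

\begin{theorem}\label{thm:exist}
Let $\eps>0$ be small, $s^0\in\cA_\eps$ and $\cF^0\ge\cE_\eps(0,s^0,c^0)$. For every $\kappa\ge0$ there are solutions with tolerance arbitrarily small in $L^2(0,T)$. For $\kappa>0$ there is a solution.
\end{theorem}

\subsection{Convergence results}

For $y\in\cY$ and $c\in H$ define
\begin{equation}\label{opt}
\begin{gathered}
\vartheta=\frac{\alpha_0\,\bar c}{2(\beta_0(\mu+\lambda_0)+\alpha_0^2)},\qquad \gamma=\vartheta P-z\rho(y),\qquad p=\frac{c-\alpha_0\tr\gamma}{\beta_0},\\
s(y,c)=(y,\alpha_0\tr\gamma),\qquad E_*(y,c)=\gamma+\frac{\alpha p-\lambda\tr\gamma}{\lambda+2\mu}\,a_3\otimes a_3 .
\end{gathered}
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\kappa>0$ be fixed and let the data be balanced. Let $(s_\eps,c_\eps)$ be any solutions of the $\eps$-problems, $\eps\to0$, with initial energies $\cF^0_\eps\to\cF^0$. Then there are a subsequence and a solution $(s,c)$ of the shell problem with initial energy $\cF^0$, middle surface $y$ and pressure $p$, such that
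\begin{align*}
&c_\eps\to c,\quad p_\eps\to p&&\text{strongly in }L^2(0,T;H),\\
&D_\eps p_\eps\to\partial_zp\,a_3&&\text{strongly in }L^r(0,T;L^2(\Omega;\R^3))\text{ for all }r<2,\\
&\cE_\eps(t,s_\eps(t),c_\eps(t))\to\cE_0(t,s(t),c(t))&&\text{for a.e.\ }t .
\end{align*}
For a.e.\ $t$, the sequence $u_\eps(t)$ is precompact in $H^1(\Omega;\R^3)$ and $y(t)$ is one of its cluster points. Every cluster point $y'$ belongs to $\cY$, and the state $s(y',c(t))$ is stable and has pressure $p(t)$. Along any subsequence with $u_\eps(t)\to y'$ we have
\[
E_\eps(t)\to E_*(y',c(t))\qquad\text{strongly in }L^2(\Omega;\R^{3\times3}).
\]
\end{theorem}

Cluster points appear because the shape need not be unique; see Section \ref{sec:cyl}. When the fluid contributes less stiffness than the skeleton, no hyperstress is needed.

\begin{theorem}\label{thm:simple}
Let $\alpha^2M<K$. Then Theorem \ref{thm:main} holds for any bounded coefficients $\kappa=\kappa_\eps\ge0$, including $\kappa=0$, and for solutions with tolerance $\eta_\eps\to0$ in $L^1(0,T)$.
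\end{theorem}

\begin{corollary}\label{cor:exist}
For balanced data and $y^0\in\cY$, the shell problem has a solution on $(0,T)$ with initial energy $\cE_0(0,s(y^0,c^0),c^0)$.
\end{corollary}

\section{A priori estimates}\label{sec:apriori}

We begin with the flow. With $g^k_\eps=a^k+O(\eps)$ the tangential basis dual to $a_k+\eps z\partial_ka_3$, we have
\[
D_\eps\zeta=j_\eps^{1/2}\big(\eps\,\partial_k(j_\eps^{-1/2}\zeta)\,g_\eps^k+\partial_z(j_\eps^{-1/2}\zeta)\,a_3\big).
\]
Put $\psi_\eps=\sum_\pm(z\pm\frac12)j_\eps(\cdot,\pm\frac12)V_\pm$. Then $\ell_\eps(\zeta)=\int_\Omega\partial_z(\psi_\eps j_\eps^{-1/2}\zeta)\,dm$. These two formulas give the following facts as $\eps\to0$.
\begin{itemize}
\item[(F1)] If $\zeta_\eps\wto\zeta$ in $H$ and $\|D_\eps\zeta_\eps\|\le C$, then $\zeta\in\cV_0$ and $D_\eps\zeta_\eps\wto D_0\zeta$.
\item[(F2)] $C^1(\overline\Omega)$ is dense in each $\cV_\eps$, and $D_\eps\zeta\to D_0\zeta$ in $L^2$ for $\zeta\in C^1(\overline\Omega)$.
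\item[(F3)] $\ell_\eps(\zeta)=\ip{h_\eps}\zeta+\ip{\xi_\eps}{D_\eps\zeta}$, where $(h_\eps,\xi_\eps)\to(h_0,\xi_0)$ in $L^\infty(0,T;L^2)$.
\end{itemize}
Let
\[
J_\eps=(1+D_\eps^*D_\eps)^{-1},\qquad \|c\|_{*,\eps}^2=\ip c{J_\eps c}.
\]
For $\eps>0$, $\|c\|_{*,\eps}$ is the norm of $\tilde c$ in the dual of $H^1(\Oe)$. Clearly $\|J_\eps c\|\le\|c\|_{*,\eps}\le\|c\|$. By (F1) and (F2), $J_\eps c\wto J_0c$. The identity $\|J_\eps c\|^2+\|D_\eps J_\eps c\|^2=\ip c{J_\eps c}$ then shows that $J_\eps c\to J_0c$ strongly.

\begin{lemma}\label{lem:energy}
Let $\eps\ge0$. Every state satisfies $\|u\|^2+\|e\|^2\le C(1+\cW_\eps(s))$. Every solution, with any tolerance, satisfies
\[
\operatorname*{ess\,sup}_{(0,T)}\big(\cW_\eps(s)+\|c\|+\|p\|\big)+\int_0^T\|D_\eps p\|^2dt\le C .
\]
The constants depend on the data and on an upper bound for $\cF^0$, but not on $\eps$, $\kappa$ or the tolerance.
\end{lemma}

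\begin{proof}
For $\eps>0$ the first bound follows from Assumption \ref{ass:W}, (\ref{Fu}) and Poincar\'e's inequality. For $\eps=0$ it holds because $\cY$ is bounded in $L^2$ and $Q_2$ is positive definite. Hence $\cE_\eps\ge\frac12\cW_\eps+\|p\|^2/(2M_\eps)-C$. By (F3), $|\ell_\eps(p)|\le\frac12\|D_\eps p\|^2+C(1+\|p\|)$. Now use (E) and Gronwall's lemma.
\end{proof}

Next we cut the shell into \emph{cells} of unit size. Cover $\omega$ by sets $\omega_i$ of diameter comparable to $\eps$, with bounded overlap. They are squares in the interior, and boxes adapted to the Lipschitz charts near $\partial\omega$. The cells $U_i=r_\eps(\omega_i\times I)$ are uniformly Lipschitz domains and uniformly bi-Lipschitz images of a cube. Choose cutoff functions $\chi_i$ on $\Oe$, independent of $z$, such that
\[
\sum_i\chi_i^2=1,\qquad \|\chi_i\|_{C^2}\le C,\qquad \dist(\supp\chi_i,\Oe\setminus U_i)\ge1/C .
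\]
We write $\|\cdot\|_i$ for the norm of $L^2(U_i)$.

The rigidity theorem \cite[Theorem 3.1]{FJM} states that for $\varphi\in H^1(U_i;\R^3)$ there is $R_i\in SO(3)$ with
\begin{equation}\label{rigid}
\|\nabla\varphi-R_i\|_i\le C\|\dist(\nabla\varphi,SO(3))\|_i .
\end{equation}
The constant is the same for all cells, and so are the constants in the inequalities of Korn, Poincar\'e and Sobolev.

Call a cell \emph{clamped} if $\supp\chi_i$ meets $\tilde\Gamma_0$. Its boundary then contains a piece of $\tilde\Gamma_0$ of size comparable to one. On this piece the trace theorem applied to (\ref{rigid}) bounds $|R_i-\Id|$ by the right-hand side of (\ref{rigid}). On clamped cells we therefore take $R_i=\Id$. In the same way, Korn's inequality holds there without subtracting a rigid displacement.

The next lemma is the compactness argument of \cite{FJM,FJMM}, in which we keep track of the defect.

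\begin{lemma}\label{lem:compact}
Let $\cW_\eps(s_\eps)\le C$. Along a subsequence, $u_\eps\to y\in\cY$ strongly in $H^1(\Omega;\R^3)$, and
\[
E_\eps\wto E,\qquad e_\eps\wto\alpha\tr E\quad\text{in }L^2,\qquad PEP=\bar\gamma(x)-z\rho(y)
\]
for some symmetric tangential field $\bar\gamma$. Moreover,
\begin{equation}\label{liminf}
\liminf_{\eps\to0}\Big(\int_{\Oe}W(\nabla\varphi_\eps)-\Delta_\eps\Big)\ge\frac12\int_\Omega Q(E)\,dm ,
\end{equation}
both for $\Delta_\eps=c_W\|E_\eps-E\|^2$ and for $\Delta_\eps=\frac K{2\alpha^2}\|e_\eps-\alpha\tr E\|^2$.
\end{lemma}

\begin{proof}
The field $\hat R_\eps=\sum\chi_i^2R_i$ depends only on $x$, and $\nabla\hat R_\eps=\sum(R_i-\nabla\varphi_\eps)\otimes\nabla\chi_i^2$. By (\ref{rigid}) it is bounded in $H^1(\omega)$, and $\|F_\eps-\hat R_\eps\|\le C\eps$. Let $R_\eps(x)$ be a rotation nearest to $\hat R_\eps(x)$, and write $F_\eps=R_\eps(\Id+\eps G_\eps)$. Along a subsequence, $G_\eps\wto G$ and $R_\eps\to R$ in $L^2$, with $R\in H^1(\omega;SO(3))$. By (\ref{Fu}), $u_\eps\to y$ in $H^1$, where $\partial_ky=Ra_k$ and $n=Ra_3$.

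Let $\psi\in C(\overline I)$ have mean zero, and set $\nu_\eps=\eps^{-1}\int_I\psi u_\eps\,dz$. By (\ref{Fu}), $\nu_\eps\to(\int_Iz\psi\,dz)\,n$ in $L^2(\omega)$, and
\[
\partial_k\nu_\eps=R_\eps\int_I\psi\,\big(G_\eps(a_k+\eps z\partial_ka_3)+z\partial_ka_3\big)\,dz .
\]
So $\nu_\eps$ converges weakly in $H^1(\omega)$, and $Ga_k-z(R^T\partial_kn-\partial_ka_3)$ is independent of $z$. This gives the form of $P(\sym G)P$. On $\Gamma_0$ we have $y=X$ and $\nu_\eps=(\int_Iz\psi\,dz)\,a_3$. Hence $R$ fixes both $a_3$ and the tangent to $X(\Gamma_0)$. Thus $R=\Id$ on $\Gamma_0$ and $y\in\cY$.

The set $\{|G_\eps|>\eps^{-1/4}\}$ has vanishing measure. Off this set, $E_\eps-\sym G_\eps$ and $e_\eps-\alpha\tr G_\eps$ tend to zero uniformly. Since $E_\eps$ and $e_\eps$ are bounded in $L^2$, they converge weakly as claimed, with $E=\sym G$.

Finally, let $W_1$ be either $W-c_W\dist^2(\cdot,SO(3))$ or $W-\frac K2(\det-1)^2$. It is nonnegative and frame indifferent, and its Hessian $Q_1$ at $\Id$ is nonnegative. Taylor's formula off the same set and weak lower semicontinuity give $\liminf\int_{\Oe}W_1(\nabla\varphi_\eps)\ge\frac12\int Q_1(E)\,dm$. To obtain (\ref{liminf}), add the identity $\|E_\eps\|^2-\|E_\eps-E\|^2=\|E\|^2+o(1)$ multiplied by $c_W$, or its analogue for $e_\eps$.
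\end{proof}

\section{Derivation of the limit model}\label{sec:limit}

Steps 1--3 concern a fixed time. They estimate the defects of the skeleton by the defect of the fluid content. In Step 4 we show that the latter vanishes, and in Step 5 we identify the limit. Step 6 completes the proofs.

\medskip
\textsc{Step 1} (The optimal strain and its recovery).
Given $y\in\cY$ and $c\in H$, consider
\[
\mathcal I(E)=\int_\Omega\Big(\frac12Q(E)+\frac M2(c-\alpha\tr E)^2\Big)dm-\ip{f(t)}y
\]
on the affine space of symmetric fields $E$ with $PEP=\bar\gamma(x)-z\rho(y)$, where $\bar\gamma$ is arbitrary. Minimizing the integrand over $Ea_3$, with $\gamma=PEP$ fixed, gives
\[
\frac12Q_2(\gamma)+\frac1{2\beta_0}(c-\alpha_0\tr\gamma)^2 .
\]
Minimizing next over $\bar\gamma$ gives $\bar\gamma=\vartheta P$, with $\vartheta$ as in (\ref{opt}). So the minimizer is $E_*=E_*(y,c)$. The state $s(y,c)$ is the unique minimizer of $\cE_0(t,\cdot,c)$ among the states with middle surface $y$, and
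\begin{equation}\label{Imin}
\mathcal I(E)\ge\cE_0(t,s(y,c),c)+C^{-1}\|E-E_*\|^2,\quad\text{with equality for }E=E_* .
\end{equation}
Put $e_*=\alpha\tr E_*$ and $\C G=2\mu\sym G+(\lambda+\alpha^2M)(\tr G)\Id$. The pressure in (\ref{opt}) equals $M(c-e_*)$, and the total stress is tangential:
\begin{equation}\label{stress}
\Sigma_*:=\C E_*-\alpha Mc\,\Id=2\mu\gamma+(\lambda_0\tr\gamma-\alpha_0p)P .
\end{equation}

\begin{lemma}\label{lem:recovery}
Let $y\in\cY$ and let $c$ be balanced. There are states $s^*_\eps\in\cA_\eps$ such that $u^*_\eps\to y$, $E^*_\eps\to E_*$ and $e^*_\eps\to e_*$ strongly in $L^2$, and
\[
\int_{\Oe}|\nabla^2\varphi_\eps^*|^q\to0,\qquad \cE_\eps(t,s^*_\eps,c)\to\cE_0(t,s(y,c),c).
\]
\end{lemma}

\begin{proof}
Extend $w=y-X$ to $H^2(\R^2)$ and set $y_\eps=X+\psi\,(w*\varrho_\eps)$. Here $\varrho_\eps$ is an even mollifier of radius $\eps$. The cutoff $\psi$ vanishes within distance $\eps$ of $\Gamma_0$ and equals $1$ beyond distance $2\eps$. We claim that
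\begin{equation}\label{yeps}
\begin{gathered}
y_\eps\to y\text{ in }H^2,\qquad \|\nabla y_\eps-\nabla y\|_{L^2}=o(\eps),\qquad \eps\|\nabla^3y_\eps\|_{L^2}\le C,\\
\eps\|\nabla^2y_\eps\|_{L^\infty}+\eps^2\|\nabla^3y_\eps\|_{L^\infty}\to0 .
\end{gathered}
\end{equation}
For $\psi=1$ these are properties of mollification. The second one follows from Plancherel's theorem, as $\varrho_\eps$ is even, and the last one from the equi-integrability of $|\nabla^2w|^2$.

To treat the cutoff, let $B$ be a ball of radius $4\eps$ centered on $\Gamma_0$. Since $w$ and $\nabla w$ vanish on $\Gamma_0$,
\[
\eps^{-2}\|w\|_{L^2(B)}+\eps^{-1}\|\nabla w\|_{L^2(B)}\le C\|\nabla^2w\|_{L^2(B)} .
\]
So the derivatives of order $j$ of $(1-\psi)(w*\varrho_\eps)$ are bounded by $C\eps^{1-j}\|\nabla^2w\|_{L^2(B)}$ on the concentric ball of radius $2\eps$. They are therefore $o(\eps^{1-j})$ in $L^\infty$ and $o(\eps^{2-j})$ in $L^2$. This proves (\ref{yeps}).

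The function $\dist(\nabla y_\eps,SO(3)\nabla X)$ is $o(\eps)$ in $L^2(\omega)$, and its gradient is $o(1/\eps)$ in $L^\infty$. Hence it tends to zero uniformly. The normal $n_\eps$ of $y_\eps$ is thus well defined, $n_\eps\to n$ in $H^1$, and $\|n_\eps-n\|_{L^2}=o(\eps)$.

As $c$ is balanced, $\vartheta$ is a constant, and it vanishes if $\Gamma_0\neq\emptyset$. For $g\in C^\infty(\overline\Omega)$ vanishing near $\partial\omega\times\overline I$, put
\[
u^*_\eps=(1+\eps\vartheta)y_\eps+(\eps z+\eps^2g)\,n_\eps ,
\]
and subtract the mean if $\Gamma_0=\emptyset$. The clamping condition holds. Let $R$ be the rotation with $Ra_k=\partial_ky$. By (\ref{Fu}) and (\ref{yeps}), $F_\eps=R(\Id+\eps G_\eps)$, where
\[
G_\eps\to G:=\gamma+\partial_zg\;a_3\otimes a_3\ \text{ in }L^2,\qquad \dist(F_\eps,SO(3))\to0\ \text{ uniformly}.
\]
Thus $\eps^{-2}W(F_\eps)+|E^*_\eps|^2+|e_\eps^*|^2\le C|G_\eps|^2$. By Vitali's theorem, $E^*_\eps\to G$ and $e^*_\eps\to\alpha\tr G$ in $L^2$, and $\int W(\nabla\varphi_\eps^*)\to\frac12\int Q(G)\,dm$.

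Differentiating (\ref{Fu}) once more gives
\[
|\nabla^2\varphi^*_\eps|\circ r_\eps\le C\eps\,(1+|\nabla^2y_\eps|+\eps|\nabla^3y_\eps|).
\]
So $\nabla^2\varphi_\eps^*$ is bounded in $L^2(\Oe)$ and tends to zero uniformly. It therefore tends to zero in $L^q(\Oe)$. To finish, let $\partial_zg$ approximate $a_3\cdot E_*a_3$ in $L^2$ and take a diagonal sequence.
\end{proof}

\textsc{Step 2} (Consequences of stability).
In this step and the next we fix $t$ and assume the following.
\begin{itemize}
\item[$(*)$] $d_\eps:=c_\eps-c\wto0$ in $H$, and $c$ is balanced. The state $s_\eps$ is $\eta_\eps$-stable for $(t,c_\eps)$, with $\eta_\eps\to0$, and $\cW_\eps(s_\eps)+\|c_\eps\|\le C_1$. We have passed to the subsequence of Lemma \ref{lem:compact}.
\end{itemize}
Constants may depend on $C_1$, but not on $t$ or on the sequence. We put $\Lambda=K/\alpha^2$.

\begin{lemma}\label{lem:defect}
Under $(*)$,
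\begin{gather}
\|E_\eps-E_*\|^2+\|e_\eps-e_*\|^2+\kappa\int_{\Oe}|\nabla^2\varphi_\eps|^q\le C\|d_\eps\|^2+o(1),\label{defect}\\
\ip{e_\eps}{d_\eps}\le\frac{2M}{M+\Lambda}\|d_\eps\|^2+o(1).\label{crude}
\end{gather}
If $d_\eps\to0$ strongly, then $s(y,c)$ is stable, and the pressure and the energy of $s_\eps$ converge to those of $s(y,c)$.
\end{lemma}

\begin{proof}
For every state, $\cE_\eps(t,s,c_\eps)=\cE_\eps(t,s,c)+M\ip{c-e}{d_\eps}+\frac M2\|d_\eps\|^2$. Let $y'\in\cY$ with $\|y'-y\|<\delta$, and compare $s_\eps$ with the recovery sequence of $y'$. The dilatations of the latter converge strongly, and $d_\eps\wto0$. Hence
\begin{equation}\label{upper}
\cE_\eps(t,s_\eps,c)\le\cE_0(t,s(y',c),c)+M\ip{e_\eps-\alpha\tr E}{d_\eps}+o(1).
\end{equation}
On the other hand, (\ref{liminf}) and (\ref{Imin}) give
\begin{multline}\label{lower}
\cE_\eps(t,s_\eps,c)\ge\cE_0(t,s(y,c),c)+C^{-1}\|E-E_*\|^2+\Delta_\eps\\
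+\frac M2\|e_\eps-\alpha\tr E\|^2+\kappa\int_{\Oe}|\nabla^2\varphi_\eps|^q+o(1).
\end{multline}
Take $y'=y$. The first choice of $\Delta_\eps$ and Young's inequality give (\ref{defect}). The second choice gives $\|e_\eps-\alpha\tr E\|\le\frac{2M}{M+\Lambda}\|d_\eps\|+o(1)$, which implies (\ref{crude}). If $d_\eps\to0$, the remaining claims follow from (\ref{defect}), (\ref{upper}) and (\ref{lower}).
\end{proof}

\textsc{Step 3} (A G\aa rding inequality at the scale of the thickness).
The constant in (\ref{crude}) is smaller than one only if $\alpha^2M<K$. We now obtain a constant smaller than one for every material, at the price of a weaker norm of $d_\eps$. The idea is to linearize the equilibrium equation on the cells where the defect is small, and to test it with the high-frequency part of the displacement. On the other cells the hyperstress provides compactness.

\begin{proposition}\label{prop:garding}
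Let $\kappa>0$ be fixed. There are $\theta_1<1$ and $C$ such that, under $(*)$ with $\eta_\eps=0$,
\begin{equation}\label{garding}
\ip{e_\eps}{d_\eps}\le\theta_1\|d_\eps\|^2+C\|d_\eps\|\,\|d_\eps\|_{*,\eps}+o(1).
\end{equation}
\end{proposition}

\begin{proof}
Fix $\theta\in(0,1)$. Constants denoted by $C$ do not depend on $\theta$. Let $\varphi_\eps^*$ be the recovery sequence of $(y,c)$. We measure the defect and the background in the cell $U_i$ by
\begin{align*}
m_i&=\|\tilde E_\eps-\tilde E_*\|_i^2+\|\tilde d_\eps\|_i^2+\int_{U_i}|\nabla^2\varphi_\eps|^q,\\
b_i&=\|\tilde E_*\|_i^2+\|\tilde c\|_i^2+\|\tilde E^*_\eps\|_i^2+\int_{U_i}|\nabla^2\varphi^*_\eps|^q .
\end{align*}
By (\ref{defect}),
\begin{equation}\label{summ}
\sum_im_i\le C\|d_\eps\|^2+o(1)\le C .
\end{equation}
The sum $\sum b_i$ is bounded, and $\max b_i\to0$ by equi-integrability. The symbol $o_i$ stands for nonnegative numbers with $\sum o_i^2\to0$ as $\eps\to0$. Thus $\sum o_i\sqrt{m_i}\to0$. Call a cell \emph{good} if $m_i\le\tau$ and \emph{bad} otherwise. The threshold $\tau=\tau(\theta)>0$ is chosen below.

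\smallskip
\emph{(a) Linearization on a good cell.}
Let $R_i$ and $R_i^*$ be the rotations (\ref{rigid}) for $\varphi_\eps$ and $\varphi_\eps^*$. Put $v=R_i^T\varphi_\eps-\mathrm{id}$ and $v^*=R_i^{*T}\varphi^*_\eps-\mathrm{id}$. By (\ref{rigid}) and Morrey's inequality,
\[
\|\nabla v\|_i^2+\|\nabla v\|_{L^\infty(U_i)}^q\le C(m_i+b_i),\qquad \|\nabla v^*\|_i^2+\|\nabla v^*\|_{L^\infty(U_i)}^q\le Cb_i .
\]
For small $\tau$ and $\eps$, the matrix $\Id+\nabla v$ therefore stays in the region where $W$ is $C^2$. Define the stress
\[
S=DW(\Id+\nabla v)-\alpha M(\tilde c_\eps-\tilde e_\eps)\cof(\Id+\nabla v).
\]
By Taylor's formula,
\[
\|\tilde E_\eps-\sym\nabla v\|_i+\|\tilde e_\eps-\alpha\dv v\|_i+\|S-\C\nabla v+\alpha M\tilde c_\eps\Id\|_i\le\varpi(m_i+b_i)\,(\sqrt{m_i}+\sqrt{b_i}),
\]
where $\varpi$ is a fixed modulus of continuity. For small $\tau$ the right-hand side is at most $\theta\sqrt{m_i}+o_i$. Indeed, for each $\sigma>0$ at most $C/\sigma$ cells have $m_i>\sigma$, and $\max b_i\to0$, so that $\sum\varpi(m_i+b_i)^2b_i\to0$. Similarly, $\|\sym\nabla v^*-\tilde E_*\|_i\le o_i$.

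Let $w$ be $v-v^*$ minus the infinitesimal rigid displacement given by Korn's inequality. On a clamped cell nothing is subtracted, and $w=0$ on $\tilde\Gamma_0$. Recalling (\ref{stress}), we obtain
\begin{gather}
\|w\|_{H^1(U_i)}\le C\sqrt{m_i}+o_i,\label{wbound}\\
\|\tilde e_\eps-\tilde e_*-\alpha\dv w\|_i+\|S-\tilde\Sigma_*-\C\nabla w+\alpha M\tilde d_\eps\Id\|_i\le\theta\sqrt{m_i}+o_i .\label{lin}
\end{gather}

\emph{(b) The test function.}
Let $B(w,w')=\int_{U_i}\chi_i^2\,\C\nabla w:\nabla w'$ and $N=\|w\|_{H^1(U_i)}$. By Lemma \ref{lem:split} in the Appendix, $w=Y_i+Z_i$, where $\chi_iY_i=0$ on $\tilde\Gamma_0$ and
\begin{equation}\label{split}
\|Y_i\|_{H^1}\le CN,\quad \|Y_i\|_{C^2}\le C_\theta N,\quad \|Z_i\|_i\le\theta N,\quad |B(Y_i,Z_i)|\le C\theta N^2 .
\end{equation}
The field $\phi_i=\chi_i^2Z_i$ belongs to $W^{2,q}$ and vanishes on $\tilde\Gamma_0$. So $\varphi_\eps+hR_i\phi_i$ is a competitor for small $|h|$. (If $\Gamma_0=\emptyset$ we subtract a constant, which does not change the energy.) Differentiating at $h=0$ gives
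\begin{equation}\label{EL}
\int_{U_i}S:\nabla\phi_i+\kappa q\int_{U_i}|\nabla^2v|^{q-2}\nabla^2v\cdot\nabla^2\phi_i=\int_{U_i}f^\eps\cdot R_i\phi_i .
\end{equation}
We sum (\ref{EL}) over the good cells. The load contributes $O(\eps^2)$, since $\|f^\eps\|_{L^2(\Oe)}\le C\eps^2$.

\smallskip
\emph{(c) The hyperstress.}
Write $\nabla^2\phi_i=\chi_i^2\nabla^2v+\mathcal R$. The first part contributes a nonnegative term to (\ref{EL}). We use (\ref{split}) and the interpolation inequality $\|w\|_{W^{1,q}}\le\theta\|\nabla^2w\|_{L^q}+C_\theta N$ to get
\[
\|\mathcal R\|_{L^q(U_i)}\le C\theta m_i^{1/q}+C\|\nabla^2\varphi_\eps^*\|_{L^q(U_i)}+C_\theta(\sqrt{m_i}+o_i).
\]
This must be multiplied by $\|\nabla^2v\|_{L^q}^{q-1}\le m_i^{1-1/q}$. We decrease $\tau$ so that $C_\theta\tau^{1/2-1/q}\le\theta$. By H\"older's inequality and Lemma \ref{lem:recovery}, the sum of the hyperstress terms is then at least $-C\theta\sum m_i-o(1)$.

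\smallskip
\emph{(d) The background stress.}
The field $\phi=\sum_{\rm good}\phi_i$ is bounded in $H^1(\Oe)$. We claim that $\int\tilde\Sigma_*:\nabla\phi\to0$. By (\ref{stress}) and density, it suffices to prove this for a field $\Sigma\in C^1_c(\Omega;\R^{3\times3})$ with $\Sigma a_3=0$. For such a field the normal derivative does not contribute to $\dv\tilde\Sigma$, and each tangential derivative carries a factor $\eps$. So $\|\dv\tilde\Sigma\|_{L^2(\Oe)}=O(\eps)$, and integration by parts proves the claim.

\smallskip
\emph{(e) The high frequencies.}
Set
\[
\Xi=\alpha\sum_{\rm good}\int\chi_i^2\,\tilde d_\eps\dv Z_i,\qquad \Theta=\alpha^2\sum_{\rm good}\int\chi_i^2(\dv Z_i)^2 .
\]
We have $\nabla\phi_i=\chi_i^2\nabla Z_i+Z_i\otimes\nabla\chi_i^2$ and $B(w,Z_i)=B(Z_i,Z_i)+B(Y_i,Z_i)$. Insert (\ref{lin}) into (\ref{EL}), and use (\ref{summ}), (\ref{wbound}), (\ref{split}), (c) and (d). This gives
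\[
\sum_{\rm good}B(Z_i,Z_i)\le M\Xi+C\theta\|d_\eps\|^2+o(1).
\]
Since $\C G:G\ge(K+\alpha^2M)(\tr G)^2$, the left-hand side is at least $(M+\Lambda)\Theta$. Also $2\Xi\le\|d_\eps\|^2+\Theta$. Eliminating $\Theta$, we find
\begin{equation}\label{Xi}
\Xi\le\Big(\frac{M+\Lambda}{M+2\Lambda}+C\theta\Big)\|d_\eps\|^2+o(1).
\end{equation}

\emph{(f) The low frequencies and the bad cells.}
On every cell, $\nabla\varphi_\eps$ is bounded in $W^{1,q}(U_i)$, and hence in $L^\infty(U_i)$. On a bad cell we therefore have $\|\tilde e_\eps\|_{H^1(U_i)}\le C\le C\sqrt{m_i/\tau}$. So the function
\[
\tilde\zeta=\alpha\sum_{\rm good}\chi_i^2\dv Y_i+\sum_{\rm bad}\chi_i^2\,\tilde e_\eps
\]
satisfies $\|\tilde\zeta\|_{H^1(\Oe)}\le C_\theta\|d_\eps\|+o(1)$. There are at most $C/\tau$ bad cells, so the $L^2$ norm of $\tilde e_*$ on their union tends to zero. By (\ref{lin}),
\[
\ip{e_\eps-e_*}{d_\eps}\le\Xi+\int_{\Oe}\tilde\zeta\,\tilde d_\eps+C\theta\|d_\eps\|^2+o(1).
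\]
The integral is at most $\|\tilde\zeta\|_{H^1}\|d_\eps\|_{*,\eps}$, and $\ip{e_*}{d_\eps}\to0$. Using (\ref{Xi}) and choosing $\theta$ small, we obtain (\ref{garding}).
\end{proof}

\textsc{Step 4} (Strong convergence of the fluid content).
Steps 4 and 5 will be used twice: for $\eps_n\to0$, and for a constant sequence $\eps_n=\eps>0$ with $\kappa>0$. We use the index $n$ for the $\eps_n$-problem and no index for the limit problem, whose modulus we call $M_\infty$. Properties (F1)--(F3) hold in both cases. In both cases the limit problem also has the following property.
\begin{itemize}
\item[(H0)] On each sublevel set of $\cW$, the dilatation $e$ is bounded in $\cV$.
\end{itemize}
For the shell this holds because $e$ is affine in $z$. For $\eps>0$ it holds because $\varphi$ is bounded in $W^{2,q}$.

Let $(s_n,c_n)$ be solutions with tolerances $\eta_n\to0$ a.e.\ and initial energies $\cF^0_n\to\cF^0$. By Lemma \ref{lem:energy} we may assume that $u_n\wto\hat u$, $p_n\wto\hat p$ and $D_np_n\wto D\hat p$ in $L^2(0,T;L^2)$. The last limit is identified by applying (F1) to time averages. Testing (D) with $\zeta\in C^1(\overline\Omega)$, we see that $c_n(t)\wto c(t)$ in $H$ for every $t$, where $c(0)=c^0$ and
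\begin{equation}\label{limD}
\ip{\dot c}\zeta+\ip{D\hat p}{D\zeta}=\ell(\zeta)\qquad\text{for }\zeta\in\cV .
\end{equation}
Put $d_n=c_n-c$. We need two hypotheses, which are verified in Step 6.
\begin{itemize}
\item[(H1)] There are $\theta_1<1$ and $C$ with the following property. For a.e.\ $t$, every subsequence has a further subsequence along which, at time $t$ and for some $e_*\in H$,
\[
\|e_n-e_*\|\le C\|d_n\|+o(1),\qquad \ip{e_n}{d_n}\le\theta_1\|d_n\|^2+C\|d_n\|\|d_n\|_{*,n}+o(1).
\]
\item[(H2)] For a.e.\ $t$, every subsequence with $d_n(t)\to0$ has a further subsequence along which $u_n(t)$, $p_n(t)$ and the energies converge strongly. Their limits are the deformation, the pressure and the energy of a state which is stable for $(t,c(t))$ in the limit problem.
\end{itemize}

\begin{lemma}\label{lem:gronwall}
Under (H1), $c_n\to c$ strongly in $L^2(0,T;H)$.
\end{lemma}

\begin{proof}
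Test (D) with $J_nc_n$. Since $\ip{D_np_n}{D_nJ_nc_n}=\ip{p_n}{(1-J_n)c_n}$,
\[
\frac12\|c_n(t)\|_{*,n}^2+\int_0^t\ip{p_n}{(1-J_n)c_n}\,dt'=\frac12\|c^0\|^2_{*,n}+\int_0^t\ell_n(J_nc_n)\,dt' .
\]
By (\ref{limD}) the same identity holds for $c$, $\hat p$ and $J$. The right-hand sides converge by (F1) and (F3). Subtracting the two identities, and using that $J_n\to J$ strongly, we get
\begin{equation}\label{dn}
\frac12\|d_n(t)\|_{*,n}^2+\int_0^t\ip{p_n}{(1-J_n)d_n}\,dt'\to0\qquad\text{for every }t .
\end{equation}
At a fixed time, $d_n\wto0$, $J_nd_n\wto0$ and $p_n=M(d_n+c-e_n)$. Along the subsequences of (H1) we therefore have
\begin{align*}
M^{-1}\ip{p_n}{(1-J_n)d_n}&=\|d_n\|^2-\|d_n\|_{*,n}^2-\ip{e_n}{d_n}+\ip{e_n-e_*}{J_nd_n}+o(1)\\
&\ge\frac{1-\theta_1}2\|d_n\|^2-C\|d_n\|_{*,n}^2-o(1).
\end{align*}
The final inequality does not involve $e_*$, so it holds along the whole sequence. All its terms are bounded uniformly in $t$. By (\ref{dn}) and dominated convergence,
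\[
\|d_n(t)\|_{*,n}^2+M(1-\theta_1)\int_0^t\|d_n\|^2dt'\le C\int_0^t\|d_n\|_{*,n}^2dt'+o(1).
\]
Fatou's lemma and Gronwall's lemma give $\limsup_n\|d_n(t)\|_{*,n}=0$ for all $t$. The same inequality then proves the claim.
\end{proof}

\textsc{Step 5} (Identification of the limit).

\begin{proposition}\label{prop:limit}
Assume (H1) and (H2). There are a subsequence and a solution $(s,c)$ of the limit problem such that, for a.e.\ $t$, the following holds. We have $c_n(t)\to c(t)$ and $D_np_n(t)\to Dp(t)=D\hat p(t)$ strongly, the energies converge, and $(u,p)(t)$ is a cluster point of $(u_n,p_n)(t)$. In the shell limit, moreover, $p_n(t)\to p(t)$.
\end{proposition}

\begin{proof}
\emph{(a) The limit energy.}
By Lemma \ref{lem:gronwall} we may assume that $c_n(t)\to c(t)$ for a.e.\ $t$. By Helly's theorem we may also assume that, for every $t\in(0,T)$,
\[
\cN_n(t)\to\cN(t),\qquad \int_0^t\|D_np_n-D\hat p\|^2dt'\to\cG(t).
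\]
Here $\cN\le\cF^0$ is nonincreasing and $\cG\ge0$ is nondecreasing. By (E) and (\ref{limD}), the energies converge a.e.\ to
\begin{equation}\label{F}
\cF(t)=\cN(t)-\cG(t)+\int_0^t\big(\ip{\dot c}{\hat p}-\ip{\dot f}{\hat u}\big)dt' .
\end{equation}

By (H2), for a.e.\ $t$ the sequence $(u_n,p_n)(t)$ is precompact in $L^2$. Let $\cK(t)$ be the set of its cluster points. Each $(u,p)\in\cK(t)$ comes from a stable state $(u,c(t)-p/M_\infty)$ of energy $\cF(t)$. These states satisfy $\cW\le C_2$, with $C_2$ independent of $t$. By Mazur's lemma, $(\hat u,\hat p)(t)$ lies in the closed convex hull of $\cK(t)$ for a.e.\ $t$. By (H0), $c-\hat p/M_\infty$ is then bounded in $\cV$. Thus $c\in L^2(0,T;\cV)\cap H^1(0,T;\cV')$, and $\|c\|^2$ is absolutely continuous with derivative $2\ip{\dot c}c$.

\smallskip
\emph{(b) A chain rule.}
We claim that, for a.e.\ $t$,
\begin{equation}\label{chain}
\cF'(t)=\ip{\dot c(t)}p-\ip{\dot f(t)}u\qquad\text{for all }(u,p)\in\cK(t).
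\end{equation}
Cover $L^2(\Omega;\R^3)$ by countably many balls $\mathcal B$ of diameter less than $\delta$. Whenever the infimum is over a nonempty set, put
\[
\Phi_{\mathcal B}(t)=\inf\{\cE(t,s,c(t)):\ u\in\mathcal B,\ \cW(s)\le C_2\}.
\]
The function $\Phi_{\mathcal B}-\frac12M_\infty\|c\|^2$ is an infimum of functions of the form $\text{const}-M_\infty\ip{c(t)}e-\ip{f(t)}u$. By (H0) these are equi-absolutely continuous. So $\Phi_{\mathcal B}$ is absolutely continuous.

Let $t$ be a point at which $\cF$, $f$, all $\Phi_{\mathcal B}$, $\|c\|^2$ and $c:(0,T)\to\cV'$ are differentiable, with $(\|c\|^2)'=2\ip{\dot c}c$. Suppose also that $t$ is not an isolated point of any set $\{\cF=\Phi_{\mathcal B}\}$. Almost every $t$ has these properties.

Take $(u,p)\in\cK(t)$, with state $s$, and a ball $\mathcal B\ni u$. By stability, $s$ attains the infimum $\Phi_{\mathcal B}(t)$. Hence $\cF(t)=\Phi_{\mathcal B}(t)$, and so $\cF'(t)=\Phi_{\mathcal B}'(t)$. The nonnegative function $t'\mapsto\cE(t',s,c(t'))-\Phi_{\mathcal B}(t')$ vanishes at $t$, so its derivative vanishes there. This proves (\ref{chain}).

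\smallskip
\emph{(c) Convergence of the flux.}
The right-hand side of (\ref{chain}) is linear in $(u,p)$. It is continuous for $L^2$ convergence when $p$ stays bounded in $\cV$. So (\ref{chain}) also holds for $(\hat u,\hat p)(t)$. Comparison with (\ref{F}) gives $\cN'=\cG'$ a.e. As $\cN'\le0\le\cG'$, we conclude that $\cG'=0$ a.e.

By Vitali's covering theorem, for each $\sigma>0$ there are finitely many disjoint intervals, of total length at least $T-\sigma$, on which the total increment of $\cG$ is at most $\sigma$. Hence $\|D_np_n-D\hat p\|\to0$ in measure on $(0,T)$. We pass to a subsequence which converges a.e., and from now on $\cK(t)$ refers to this subsequence. By (F1), $Dp=D\hat p(t)$ for all $(u,p)\in\cK(t)$.

\smallskip
\emph{(d) Conclusion.}
The distance from any point to $\cK(t)$ is the lower limit of its distances to $(u_n,p_n)(t)$, so it is measurable in $t$. The Kuratowski--Ryll-Nardzewski theorem gives a measurable selection $(u,p)(t)\in\cK(t)$. Let $s(t)$ be the corresponding state. Then (S) holds, and (D) follows from (\ref{limD}) because $Dp=D\hat p$. By (D) and (\ref{chain}),
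\[
\|Dp\|^2-\ell(p)+\ip{\dot f}u=-\cF'=-\ip{\dot c}{\hat p}+\ip{\dot f}{\hat u}\qquad\text{a.e.}
\]
So by (\ref{F}) the function in (E) equals $\cN-\cG$. It is nonincreasing and at most $\cF^0$.

In the shell limit, any two pressures in $\cK(t)$ have the same derivative $\partial_zp$. Stable states are of the form $s(y,c(t))$, so by (\ref{opt}) the two pressures also have the same mean over $I$. They therefore coincide, and $p_n(t)\to p(t)$.
\end{proof}

\textsc{Step 6} (Proofs of the main results).

\begin{proof}[Proof of Theorem \ref{thm:exist}]
We use a version of the undrained splitting scheme (cf.\ \cite{MW}). Let $t_j=jT/n$. Suppose that at time $t_j$ we are given $c(t_j)$ and a state; for $j=0$ these are $c^0$ and $s^0$. As long as the state is not $\frac1n$-stable for $(t_j,c(t_j))$, we replace it by a competitor whose energy is lower by more than $\frac1n$. The energy is bounded below, so this process stops at some state $s_j=(u_j,e_j)$.

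We keep $s_j$ fixed on $(t_j,t_{j+1})$ and solve (D) there. This is a linear heat equation for $p=M(c-e_j)$, with initial value in $H$. Its energy identity gives (E), and so the bounds of Lemma \ref{lem:energy} hold.

Let $t\in(t_j,t_{j+1})$. Competitors whose energy at time $t$ is lower than that of $s_j$ are bounded in $L^2$. Therefore $s_j$ is $\eta_n(t)$-stable for $(t,c(t))$, with
\[
\eta_n(t)=C\big(n^{-1}+\|c(t)-c(t_j)\|\big).
\]
On $(t_j,t_{j+1})$ write $p=p^1+p^2$, where $p^1$ solves the equation without source and $p^2$ starts from zero. Then $\sup\|p^2\|^2+\int\|D_\eps p^2\|^2\le C/n$. By the spectral theorem,
\[
\|p^1(t)-p^1(t_j)\|^2\le\|p^1(t_j)\|^2-\|p^1(t)\|^2=2M\int_{t_j}^t\|D_\eps p^1\|^2dt' .
\]
Hence $\eta_n(t)^2\le C/n+C\int_{t_j}^{t_{j+1}}\|D_\eps p\|^2dt'$, and $\int_0^T\eta_n^2\,dt\le C/n$. This proves the first claim.

Now let $\kappa>0$, and pass to a subsequence with $\eta_n\to0$ a.e. For a.e.\ $t$ the deformations are bounded in $W^{2,q}$, and so they are precompact in $C^1$. Hence $s_n(t)$ is precompact in $L^2$, which gives (H1) with $\theta_1=0$. The functional $\cW_\eps$ is lower semicontinuous along such sequences. So if $c_n(t)\to c(t)$, any limit $s$ of $s_n(t)$ is stable. Using $s$ as a competitor for $s_n(t)$ shows that the energies converge. This is (H2), and Proposition \ref{prop:limit} yields a solution.
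\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:simple}]
We may assume that $\eta_\eps\to0$ a.e. Test functions independent of $z$ in (\ref{limD}) give $\bar c(t)=\bar c^0+\int_0^t(V_++V_-)\,dt'$. So $c(t)$ is balanced. For a.e.\ $t$, every subsequence thus has a further subsequence satisfying $(*)$, with $C_1$ independent of $t$.

The first inequality in (H1) follows from (\ref{defect}). The second one is (\ref{garding}) in the case of Theorem \ref{thm:main}, and (\ref{crude}) in the case of Theorem \ref{thm:simple}. Hypothesis (H2) follows from Lemmas \ref{lem:compact} and \ref{lem:defect}.

Proposition \ref{prop:limit} gives the limit solution and the convergences for a.e.\ $t$. By the bounds of Lemma \ref{lem:energy}, these imply the stated convergences in $L^2(0,T;H)$ and $L^r(0,T;L^2)$. The claims about the cluster points and the strains follow from Lemmas \ref{lem:compact} and \ref{lem:defect} with $d_\eps\to0$.
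\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exist}]
Take $\kappa=1$, and use the recovery sequence of $(y^0,c^0)$ as initial states. Then apply Theorems \ref{thm:exist} and \ref{thm:main}.
\end{proof}

\section{Appendix}

\subsection{Splitting of a displacement on a cell}

\begin{lemma}\label{lem:split}
Let $\theta\in(0,1)$ and $w\in H^1(U_i;\R^3)$. If the cell is clamped, assume that $w=0$ on $\tilde\Gamma_0\cap\partial U_i$. Then $w=Y_i+Z_i$, where $\chi_iY_i=0$ on $\tilde\Gamma_0$ and (\ref{split}) holds. The constants do not depend on $w$, on $\eps$ or on the cell.
\end{lemma}

\begin{proof}
We may assume that $N=1$. Extend $w$ to $H^1(\R^3)$ with bounded norm. For small $\sigma$ let $w^\sigma=\psi_\sigma(w*\varrho_\sigma)$. Here $\varrho_\sigma$ is a mollifier of radius $\sigma$. The cutoff $\psi_\sigma$ vanishes within distance $\sigma$ of $\tilde\Gamma_0\cap\supp\chi_i$ and equals $1$ beyond distance $2\sigma$. Poincar\'e's inequality on balls of radius $4\sigma$ centered on that set gives
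\[
\|w^\sigma\|_{H^1}\le C,\qquad \|w^\sigma\|_{C^2}\le C_\sigma,\qquad \|w-w^\sigma\|_i\le C\sigma .
\]
By the trace inequality, $\|w-w^\sigma\|_{L^2(\partial U_i)}\le C\sqrt\sigma$. Integrating by parts, we get
\[
|B(w^\sigma,w-w^{\sigma'})|\le C_\sigma\sqrt{\sigma'} .
\]
We can therefore choose scales $\sigma_1>\sigma_2>\cdots$, depending only on $\theta$, such that $w_j=w^{\sigma_j}$ satisfies $\|w-w_j\|_i\le\theta$ and
\[
|B(w_j,w_{j'})-B(w_j,w)|\le\theta\qquad\text{for }j<j' .
\]
The numbers $B(w_j,w)$ lie in a fixed bounded interval. So among the first $C\theta^{-2}$ indices there are $L=\lceil1/\theta\rceil$ for which $B(w_j,w)$ is within $\theta$ of one number $b$. Let $Y_i$ be the average of the corresponding $w_j$. Then $B(Y_i,w)=b+O(\theta)$. In $B(Y_i,Y_i)$ the diagonal terms contribute $O(1/L)$, so $B(Y_i,Y_i)=b+O(\theta)$ as well. Hence $|B(Y_i,w-Y_i)|\le C\theta$. The other bounds in (\ref{split}) are inherited from the $w_j$.
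\end{proof}

\subsection{A plate rolled up by a flow}\label{sec:cyl}

Take a free flat plate with $f=0$, $c^0=0$ and a constant flux $V_+=-V_-=V$. Then $\vartheta=0$. Every $y\in\cY$ satisfies $\det_2\rho(y)=0$ a.e., where $\det_2$ is the determinant on the tangent plane \cite{Pak}. Hence $Q_2(\rho)=(2\mu+\lambda_0)(\tr\rho)^2$. If $c$ depends only on $t$ and $z$, the energy density is minimized at every point by
\[
\tr\rho=\varkappa(t):=-\frac{12\alpha_0}{2\mu+\lambda_0}\int_Izp\,dz .
\]
Every circular cylinder of curvature $\varkappa(t)$ attains this value, as in the static problem of \cite{Sch2}. Equation (\ref{eff1}) becomes the linear problem
\[
\partial_t\Big(\beta_0p+\frac{12\alpha_0^2}{2\mu+\lambda_0}\,z\int_Iz'p\,dz'\Big)=\partial_z^2p,\qquad \partial_zp=V\ \text{ at }z=\pm\tfrac12 .
\]
Its solution gives a solution of the shell problem for every $\delta$, with an arbitrary direction of the axis of the cylinder. As $t\to\infty$, we have $p\to Vz$ and $\varkappa\to-\alpha_0V/(2\mu+\lambda_0)$.

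For the same data the linearized model predicts a spherical cap, with both curvatures tending to $-\alpha_0V/(2\mu+2\lambda_0)$. So the two models differ at leading order, however small the scaled flux $V$ is.

\end{document}
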